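\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{2n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title[Multiplicity and cones of zero Euler characteristic]
{Multiplicity of hypersurface singularities and cones whose Milnor fibre has zero Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metric version of Zariski's multiplicity conjecture reduces to irreducible cones whose polar polynomial vanishes at $-1$. We study the case of a simple root, with no restriction on the dimension or on the singular set. If two such cones, of degrees $d\le e$, have subanalytically homeomorphic embedded links, we prove that $d$ divides $2e$ or $3e$, or else $e/d=7/5$. The same holds for cones over rational homology manifolds. We deduce some cases of the conjecture in every dimension.
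\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

The multiplicity $m(V(f))$ of the zero set of a reduced holomorphic germ $f\colon(\C^n,0)\to(\C,0)$ is the order of $f$ at the origin. Zariski \cite{Z} asked whether it depends only on the embedded topological type of $V(f)$. A counterexample in $\C^4$ has recently been announced \cite{OAI}. The metric version of the question remains open in the literature.

\begin{enumerate}[leftmargin=0pt]
\item[]{\bf Question 1.} Does the existence of a bi-Lipschitz homeomorphism $(\C^n,V(f),0)\to(\C^n,V(g),0)$ imply $m(V(f))=m(V(g))$?
\end{enumerate}

Fernandes and Sampaio \cite{FS} reduced Question 1 to irreducible homogeneous polynomials and answered it for $n=3$. Their argument also settles, in all dimensions, the homogeneous polynomials whose Milnor fibre $F_f=f^{-1}(1)$ has $\chi(F_f)\ne0$. Sampaio \cite{S26} has settled the cones whose singular set has dimension at most two, and hence the case $n=4$. He uses a formula for $\chi(F_f)$ in terms of the degrees of the singular strata. That method stops there, because degree is not a bi-Lipschitz invariant of cones of dimension three \cite{BFSV}. In another direction, Comte \cite{Co} gave a positive answer when the Lipschitz constants are close to $1$, with a bound that depends on the multiplicities.

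So the problem lies in the cones with $\chi(F_f)=0$ and a large singular set. For a homogeneous polynomial $f$ of degree $d$, let $\mu_0,\dots,\mu_{n-1}$ be the projective degrees of the gradient map $\PP^{n-1}\dashrightarrow\PP^{n-1}$, and call
$$P_f(t)=\mu_0+\mu_1t+\dots+\mu_{n-1}t^{n-1}$$
the \emph{polar polynomial} of $f$. One has $\chi(F_f)=d\,P_f(-1)$. This suggests the next question.

\begin{enumerate}[leftmargin=0pt]
\item[]{\bf Question 2.} If $-1$ is a simple root of $P_f$, how far does the embedded topology of $V(f)$ determine $d$?
\end{enumerate}

Our main result, Theorem \ref{main}, answers Question 2 up to a short list of ratios. Suppose that the embedded links of two irreducible cones of degrees $d\le e$ are subanalytically homeomorphic. Suppose also that, for one of them, $-1$ is not a multiple root of the polar polynomial, or the projectivised cone is a rational homology manifold. Then
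$$d\mid 2e,\qquad\text{or}\qquad d\mid 3e,\qquad\text{or}\qquad e/d=7/5 .$$

The proof does not use the degrees of the singular strata. In Section \ref{sec1} we integrate the local monodromy eigenvalues over the projectivised cone, and we show that the result is a topological invariant. In Section \ref{sec2} we constrain this invariant in two ways. Hodge theory forces the eigenvalues to be evenly distributed between the $d$-th and the $e$-th roots of unity, and Reidemeister torsion forces them to be $(e\pm d)$-th roots of unity. These two conditions are seldom compatible with Galois conjugation. Subsection \ref{apps} contains the applications. Among them are a version of Comte's theorem for these cones with a bound independent of the multiplicities (Theorem \ref{app1}), and the invariance of the degree for a family of cones with $\chi(F_f)=0$ and singular sets of unbounded dimension (Theorem \ref{app2}).

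These results fall short of a full answer to Question 1, and they do not settle it for any new value of $n$. We do not exclude the exceptional ratios in general, and we say little about multiple roots. Moreover, Theorem \ref{app3} is the only one of our four theorems that does not assume subanalyticity.

\section{Integrated monodromy and Reidemeister torsion}\label{sec1}

Until Subsection \ref{apps}, $f$ and $g$ are irreducible homogeneous polynomials on $\C^n$, $n\geq 2$, of degrees $d$ and $e$. We put $X=V(f)$ and $Y=V(g)$. For a $\C^*$-invariant set $S\subset\C^n$, we write $\PP S$ for the image of $S\setminus\{0\}$ in $\PP^{n-1}$. We put $U_f=\PP^{n-1}\setminus\PP X$.

\subsection{The integrated monodromy}

Let
$$p\colon\{(x,\tau)\in\C^n\times\C;\ f(x)=\exp(2\pi i\tau)\}\longrightarrow\C^n$$
be the infinite cyclic covering of $\C^n\setminus X$, followed by the inclusion. The sheaves of nearby cycles $\mathcal H^k_f=(R^kp_*\C)|_X$ are constructible with respect to a $\C^*$-invariant algebraic Whitney stratification. The stalk of $\mathcal H^k_f$ at $x$ is the $k$-th cohomology group of the Milnor fibre of $f$ at $x$, and the deck transformation $T$ acts on it as the monodromy (see \cite[Section 4.2]{Di}). We denote by $\mathcal H^k_{f,\lambda}$ the generalized $\lambda$-eigensheaf of $T$.

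\begin{definition}
For $\beta\in\R$ and $\lambda=\exp(2\pi i\beta)$, we define
$$\eps_f(\beta)=\int_{\PP X}\sum_k(-1)^k\dim(\mathcal H^k_{f,\lambda})_x\;d\chi([x]),
\qquad I_f=\sum_{0\le\beta<1}\eps_f(\beta).$$
\end{definition}

Let $\pi\colon W\to\PP^{n-1}$ be a log resolution of $\PP X$ which is an isomorphism over $U_f$. Write
$$\pi^*\PP X=\sum_j N_jE_j,\qquad D=\sum_j E_j,\qquad E_j^\circ=E_j\setminus\bigcup_{l\ne j}E_l .$$
Integrating A'Campo's formula \cite{AC} over $\PP X$ gives
\begin{equation}\label{acampo}
\eps_f(\beta)=\sum_{j:\ N_j\beta\in\Z}\chi(E_j^\circ),\qquad I_f=\sum_jN_j\,\chi(E_j^\circ).
\end{equation}
In particular, \emph{$\eps_f(\beta)$ depends only on the order of $\beta$ in $\R/\Z$}, and it is zero for all but finitely many orders.

Let $c_k$ be the Chern classes of $T_W(-\log D)$. The restriction of this bundle to $E_j$ is an extension of the logarithmic tangent bundle of $E_j$ by a trivial line bundle. Hence the logarithmic Gauss--Bonnet formula gives
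\begin{equation}\label{gb}
E_j\cdot c_{n-2}=\chi(E_j^\circ).
\end{equation}
Let $H$ be the hyperplane class. By \cite{Al99}, $\pi_*c(T_W(-\log D))$ is the Chern--Schwartz--MacPherson class of $U_f$. By \cite{Al03} (see also \cite{Hu}), this class equals $\sum_k(-1)^k\mu_kH^k(1+H)^{n-1-k}$. Since $\sum N_jE_j=d\,\pi^*H$, we get
$$\chi(U_f)=P_f(-1),\qquad I_f=d\,\big((n-1)P_f(-1)+P_f'(-1)\big).$$

\begin{definition}
We denote by $\mathcal S$ the set of irreducible homogeneous polynomials $f$ for which at least one of the numbers $\chi(U_f)$, $I_f$, $\eps_f(0)$ is not zero.
\end{definition}

\begin{proposition}\label{class}
If $-1$ is not a multiple root of $P_f$, or if $\PP X$ is a rational homology manifold, then $f\in\mathcal S$.
\end{proposition}

\begin{proof}
The first case follows from the last displayed formulas. In the second case, Alexander duality shows that the local complement of $\PP X$ at each of its points has the rational homology of a circle. By the Wang sequence, $1$ is not an eigenvalue of the monodromy on the reduced cohomology of the local Milnor fibre. Thus $\eps_f(0)=\chi(\PP X)=n-\chi(U_f)$, so $\eps_f(0)$ and $\chi(U_f)$ are not both zero.
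\end{proof}

\subsection{Topological invariance}

A homeomorphism between cones need not induce a map between their projectivisations. It does, however, preserve Euler integrals over them.

\begin{lemma}\label{euler}
Let $\varphi\colon(\C^n,0)\to(\C^n,0)$ be a homeomorphism of the whole space. Let $\gamma$ and $\gamma'$ be $\C^*$-invariant, algebraically constructible functions on $\C^n\setminus\{0\}$ with $\gamma=\gamma'\circ\varphi$. Then $\int_{\PP^{n-1}}\gamma\,d\chi=\int_{\PP^{n-1}}\gamma'\,d\chi$.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible cone of dimension $\nu+1\ge1$. Let $IC_Z$ be its rational intersection complex, placed in degree $0$ on the smooth part, and let $\iota_Z(x)$ be the Euler characteristic of its stalk at $x$. By the hard Lefschetz theorem for intersection cohomology \cite{BBD}, $H^k(IC_Z)_0$ is isomorphic to the primitive part of $IH^k(\PP Z)$ for $k\le\nu$. Therefore
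$$\int_{\PP^{n-1}}\iota_Z\,d\chi=\sum_k(-1)^k\dim IH^k(\PP Z)=\sum_{k=0}^{\nu}(-1)^k(\nu+1-k)\dim H^k(IC_Z)_0 .$$
The complex $IC_Z$ is a topological invariant \cite{GM}. So the lemma holds for the pair $\iota_Z,\iota_{Z'}$ whenever $Z'$ is an irreducible cone with $\varphi(Z)=Z'$.

In general, $\varphi$ maps the closure of $\{\gamma\ne0\}$ onto the closure of $\{\gamma'\ne0\}$. It maps the irreducible components $Z_l$ of the first cone onto the irreducible components $Z_l'$ of the second \cite[Lemma A.8]{GL}. The generic value $v_l$ of $\gamma$ on $Z_l$ is also the generic value of $\gamma'$ on $Z'_l$. We apply induction on the dimension of the support to $\gamma-\sum v_l\iota_{Z_l}$ and $\gamma'-\sum v_l\iota_{Z'_l}$.
\end{proof}

\begin{proposition}\label{invariance}
Let $\varphi\colon(\C^n,X,0)\to(\C^n,Y,0)$ be a homeomorphism of the whole space.
\begin{enumerate}[label=\rm(\alph*)]
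\item There is $\sigma=\pm1$ such that $\mathcal H^k_{f,\lambda}\cong\varphi^{-1}\mathcal H^k_{g,\lambda^\sigma}$ for all $k$ and $\lambda$.
\item $\eps_f=\eps_g$, $I_f=I_g$ and $\chi(U_f)=\chi(U_g)$. In particular, $f\in\mathcal S$ if and only if $g\in\mathcal S$.
\item Every eigenvalue $\lambda$ of the monodromy on $H^*(F_f)$ or on $H^*(F_g)$ satisfies $\lambda^d=\lambda^e=1$.
\item If $\chi(U_f)\ne0$, then $d=e$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $f$ is irreducible, it induces an isomorphism $H_1(\C^n\setminus X;\Z)\to H_1(\C^*;\Z)$, and the same holds for $g$. So $\varphi$ lifts to the infinite cyclic coverings, and the lift conjugates $T$ to $T^{\pm1}$. This proves (a), which goes back to L\^e \cite{Le}. Item (b) follows from (a), Lemma \ref{euler} and the identity $\eps_g(-\beta)=\eps_g(\beta)$.

The geometric monodromies of $F_f$ and $F_g$ have orders $d$ and $e$, so (c) follows from (a) at the origin. Item (d) is due to Fernandes and Sampaio \cite{FS}. If $\lambda^d=1$, the $\lambda$-eigenspace of $H^*(F_f)$ is the cohomology of a rank one local system on $U_f$, and so it has Euler characteristic $\chi(U_f)$. If this number is not zero, then (c) gives $d\mid e$, and by symmetry $e\mid d$.
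\end{proof}

\subsection{Reidemeister torsion of a link}

We say that $X$ and $Y$ have \emph{equivalent links} if there is a subanalytic homeomorphism
$$(\Sph,X\cap\Sph)\to(\Sph,Y\cap\Sph).$$
We always extend such a map to $\C^n$ by $\varphi(tv)=t\varphi(v)$ for $t\ge0$.

Let $S\subset\C^n\setminus\{0\}$ be a connected, $\C^*$-invariant, Zariski locally closed set. The orbit $\theta\mapsto\exp(2\pi i\theta)x$, $0\le\theta\le1$, is central in $\pi_1(S,x)$. By Schur's lemma, it acts on an irreducible complex local system $L$ by a scalar, which we call $\omega(L)$. The following lemma adapts the classical argument of Reidemeister, Franz and de Rham for lens spaces (see \cite{Mi}).

\begin{lemma}\label{torsion}
Let $\varphi$ be a subanalytic homeomorphism of $\Sph$, extended as above. Let $S$ and $S'$ be sets as above with $\varphi(S)=S'$ and $\chi(\PP S)\ne0$. Let $L'$ be an irreducible local system on $S'$, and let $L=\varphi^{-1}L'$. If $|\omega(L)|=|\omega(L')|=1$, then $\omega(L')=\omega(L)^{\pm1}$.
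\end{lemma}

\begin{proof}
Put $A=S\cap\Sph$, $\omega=\omega(L)$ and $\omega'=\omega(L')$, and let $\rho$ be the rank of $L$. By Lemma \ref{euler}, $\chi(\PP S)=\chi(\PP S')$; we call this number $\chi$.

If $\omega\ne1$, then $L$ is acyclic on each orbit, so $H^*_c(A,L)=0$. If $\omega=1$, then $L$ descends to $\PP S$, where its cohomology with compact supports has Euler characteristic $\rho\chi\ne0$. In that case $H^*_c(A,L)\ne0$ by the Gysin sequence. Hence $\omega=1$ if and only if $\omega'=1$, and we may assume that both differ from $1$.

Tensor $L'$ with the positive real local system $|\det L'|^{-1/\rho}$. This changes neither $\omega$ nor $\omega'$. So we may assume that $\det L'$ carries a flat norm, and we give $\det L$ the induced one.

A subanalytic triangulation of $\overline A$ compatible with $A$ gives a cochain complex $\bigoplus_{\Delta\subset A}\Gamma(\Delta,L)$, indexed by the open simplices contained in $A$. It computes $H^*_c(A,L)$, so it is acyclic, and the determinants of its terms are normed. Let $\tau(A,L)>0$ be the absolute value of its torsion. We use the multiplicativity of torsion for filtered complexes \cite[\S\S3 and 5]{Mi}.

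On a triangulated open cell the local system is trivial and the integral cohomology with compact supports is $\Z$. Such a cell therefore has torsion $1$ with respect to the natural norm on the determinant of its cohomology. As in \cite[\S7]{Mi}, it follows that $\tau(A,L)$ does not change under subdivision. Any two subanalytic triangulations have a common subanalytic subdivision. Consequently $\tau(A,L)=\tau(\varphi(A),L')$.

Now triangulate the closure of $\PP S$ semialgebraically, compatibly with $\PP S$ and with the coordinate hyperplanes. The part of $A$ over an open simplex $\Delta\subset\PP S$ is $\Delta\times\mathbb S^1$. It consists of two cells, and the connecting map between their cohomology groups is multiplication by $1-\omega$, up to a factor of modulus one. This piece is acyclic and, with a suitable convention for the sign of the exponent, has torsion $|1-\omega|^{(-1)^{\dim\Delta}\rho}$. By multiplicativity,
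$$\tau(A,L)=|1-\omega|^{\rho\chi}.$$
In the same way, $\tau(\varphi(A),L')=|1-\omega'|^{\rho\chi}$. Thus $|1-\omega|=|1-\omega'|$, which proves the lemma.
\end{proof}

\section{Degrees of homeomorphic cones}\label{sec2}

Let $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ for $x\in\Z$. We define
$$\Theta_f(\alpha)=\sum_j\chi(E_j^\circ)\,\saw{N_j\alpha}=\sum_{0\le\beta<1}\eps_f(\beta)\,\saw{\alpha-\beta}.$$
The two expressions agree by \eqref{acampo} and the identity $\saw{N\alpha}=\sum_{k=0}^{N-1}\saw{\alpha-k/N}$. The function $\Theta_f$ is piecewise linear of slope $I_f$, and it drops by $\eps_f(\beta)$ at each $\beta$.

The next proposition is a higher dimensional form of the Chevalley--Weil formula. Computing the Hodge numbers of $F_f$ by Riemann--Roch on a resolution is a method of Esnault \cite{Es}; see also \cite{Bu}. What we need is that one combination of these numbers involves only the $\chi(E_j^\circ)$.

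\begin{proposition}\label{sawtooth}
Let $\alpha\in\frac1d\Z$. If $\exp(2\pi i\alpha)$ is not an eigenvalue of the monodromy on $H^*(F_f)$, then $\Theta_f(\alpha)=0$.
\end{proposition}

\begin{proof}
The conjugate number $\exp(-2\pi i\alpha)$ is not an eigenvalue either. So the two corresponding rank one local systems on $U_f$ have no cohomology. Their Deligne extensions to $W$, with residues in $[0,1)$, are $\mathcal L_\alpha$ and $\mathcal L_{-\alpha}$, where
$$\mathcal L_\alpha=\pi^*\mathcal O(-d\alpha)\otimes\mathcal O_W\Big(\sum_j\lfloor N_j\alpha\rfloor E_j\Big).$$
In rational cohomology, $c_1(\mathcal L_\alpha)=-\sum_j(N_j\alpha-\lfloor N_j\alpha\rfloor)E_j$. The Hodge spectral sequence of the logarithmic de Rham complex of $\mathcal L_{\pm\alpha}$ degenerates at $E_1$ \cite[Theorem 3.2]{EV}. Hence
$$H^l(W,\Omega^k_W(\log D)\otimes\mathcal L_{\pm\alpha})=0\quad\text{for all }k,l.$$

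Let $x_1,\dots,x_{n-1}$ be the Chern roots of $T_W(-\log D)$. Then
$$\sum_k(-1)^kk\,\mathrm{ch}\,\Omega_W^k(\log D)=-\sum_i\exp(-x_i)\prod_{l\ne i}\big(1-\exp(-x_l)\big)=-c_{n-2}+w,$$
where $w$ has degree $n-1=\dim W$. By the Hirzebruch--Riemann--Roch theorem, there is a constant $C$ such that
$$\sum_k(-1)^kk\,\chi(W,\Omega^k_W(\log D)\otimes\mathcal L)=C-c_1(\mathcal L)\cdot c_{n-2}$$
for every line bundle $\mathcal L$. The left side is zero for $\mathcal L_\alpha$ and for $\mathcal L_{-\alpha}$. Subtracting the two equations and using \eqref{gb}, we obtain
$$0=\big(c_1(\mathcal L_{-\alpha})-c_1(\mathcal L_\alpha)\big)\cdot c_{n-2}=2\sum_j\saw{N_j\alpha}\,E_j\cdot c_{n-2}=2\Theta_f(\alpha).\qedhere$$
\end{proof}

\begin{proposition}\label{franz}
Suppose that $X$ and $Y$ have equivalent links. If $\eps_f(\beta)\ne0$, then $(e+d)\beta\in\Z$ or $(e-d)\beta\in\Z$.
\end{proposition}

\begin{proof}
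Let $\lambda=\exp(2\pi i\beta)$ and $\mathcal H=\bigoplus_k\mathcal H^k_{f,\lambda}$. Put $X_0=X\setminus\{0\}$, and let $X_{l+1}$ be the set of points of $X_l$ near which $\mathcal H|_{X_l}$ is not locally constant. By local triviality along Whitney strata, each $X_l$ is a closed union of strata, and $X_{l+1}$ is nowhere dense in $X_l$. So the connected components of the sets $X_l\setminus X_{l+1}$ form a finite partition of $X_0$ into $\C^*$-invariant, Zariski locally closed sets. By Proposition \ref{invariance}(a), $\varphi$ maps it onto the partition of $Y\setminus\{0\}$ defined in the same way by $\bigoplus_k\mathcal H^k_{g,\lambda^\sigma}$.

Since $\eps_f(\beta)\ne0$, some member $S$ of the partition has $\chi(\PP S)\ne0$ and $\mathcal H|_S\ne0$. Let $L$ be an irreducible local subsystem of $\mathcal H|_S$, and let $L'$ be the corresponding local system on $\varphi(S)$.

The flow $(x,\tau)\mapsto(\exp(2\pi i\theta)x,\tau+d\cdot\theta)$ lifts the circle action to the infinite cyclic covering. At $\theta=1$ it is the $d$-th power of the deck transformation. Therefore $\omega(L)=\lambda^{\pm d}$, and likewise $\omega(L')=\lambda^{\pm e}$. Lemma \ref{torsion} gives $\lambda^e=\lambda^{\pm d}$.
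\end{proof}

\begin{theorem}\label{main}
Let $f,g\colon\C^n\to\C$ be irreducible homogeneous polynomials of degrees $d<e$, at least one of which belongs to $\mathcal S$. Suppose that $V(f)$ and $V(g)$ have equivalent links, and write $e/d=b/a$ in lowest terms. Then
$$a\le2,\qquad\text{or}\qquad a=3\text{ and }b\text{ is odd},\qquad\text{or}\qquad(a,b)=(5,7).$$
In particular, $e/d\ge7/5$. Moreover, if $a\ge2$, then
\begin{equation}\label{values}
\eps_f(0)=2(a-1)\,\eps_f\Big(\frac1{d+e}\Big)\ne0 .
\end{equation}
\end{theorem}

\begin{proof}
We may assume $a\ge2$. By Proposition \ref{invariance}, we can write $\eps$, $I$ and $\Theta$ without subscripts, and $\chi(U_f)=0$. So $I\ne0$ or $\eps(0)\ne0$. Put
$$h=\gcd(d,e),\qquad s=a+b,\qquad t=b-a,\qquad c=\frac{I}{ae}.$$

We call $\alpha\in\R$ a \emph{node} if exactly one of $d\alpha$ and $e\alpha$ is an integer. By Proposition \ref{invariance}(c) and Proposition \ref{sawtooth}, applied to $f$ or to $g$, the function $\Theta$ vanishes at every node.

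We call $\beta$ an \emph{$s$-point} if $(e+d)\beta\in\Z$; its \emph{residue} is the integer $se\beta$ modulo $s$. We call $\beta$ a \emph{$t$-point} if $(e-d)\beta\in\Z$; its \emph{residue} is $te\beta$ modulo $t$. By Proposition \ref{franz}, $\eps$ vanishes away from these points. No node is an $s$-point or a $t$-point. Therefore, for any two nodes $\alpha<\alpha'$,
\begin{equation}\label{balance}
\sum_{\alpha<\beta<\alpha'}\eps(\beta)=I\cdot(\alpha'-\alpha).
\end{equation}

Every unit modulo $s$ lifts to a unit modulo $hs$, and multiplying an $s$-point by such a unit does not change its order in $\R/\Z$. The same holds for $t$. This gives the following rule.

\begin{enumerate}
\item[(G)] If $\beta$ is an $s$-point of residue $r$ and $\gcd(r',s)=\gcd(r,s)$, then some $s$-point $\beta'$ of residue $r'$ has $\eps(\beta')=\eps(\beta)$. The same is true for $t$-points, with $t$ in place of $s$.
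\end{enumerate}

\medskip
\noindent{\tt Claim 1.} {\it Let $0<r<a$. If $\beta$ is an $s$-point of residue $r'$ and $\gcd(r',s)=\gcd(r,s)$, then $\eps(\beta)=rc$.}

\medskip
\noindent{\it Proof of Claim 1.} By (G), we may assume $r'=r$. Then $(d\beta,e\beta)\equiv(-r/s,r/s)$ modulo $\Z^2$. Let $\alpha$ run through the interval
$$J=\Big[\beta-\frac r{se},\ \beta+\frac r{sd}\Big],$$
which has length $r/(ae)$. The corresponding lift $(x,y)$ of $(d\alpha,e\alpha)$ runs through the segment from $(-r/b,0)$ to $(0,r/a)$. As $0<r<a<b$, both ends of $J$ are nodes. On this segment $0<y-x<1$ and $-1<x+y<1$. So $J$ contains no $t$-point, and $\beta$ is its only $s$-point. Equation \eqref{balance} gives $\eps(\beta)=rc$, which proves the claim.

\medskip
Now apply \eqref{balance} to the nodes $\pm1/e$. The only $s$-points or $t$-points between them are $0$ and $\pm1/(d+e)$. The last two have residues $\pm b$, which are prime to $s$. Claim 1, with $r=1$, gives $\eps(\pm1/(d+e))=c$. Hence $\eps(0)+2c=2I/e=2ac$, that is, $\eps(0)=2(a-1)c$. As $I$ and $\eps(0)$ are not both zero, we conclude that $c\ne0$. This proves \eqref{values}.

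For $0<r<a$, Claim 1 applies both to $r$ and to $\gcd(r,s)$, with the same $s$-points. Since $c\ne0$, it follows that
\begin{equation}\label{divide}
r\mid s\quad\text{for all }0<r<a .
\end{equation}
In particular, $b$ is odd if $a=3$.

\medskip
\noindent{\tt Claim 2.} {\it Let $0<u<t$ with $2u\ne t$, and suppose that $r=\gcd(a+u,s)$ is less than $a$. Then every $t$-point $\beta$ of residue $u$ has $\eps(\beta)=(a-r)c$.}

\medskip
\noindent{\it Proof of Claim 2.} We have $(d\beta,e\beta)\equiv(u/t,u/t)$ modulo $\Z^2$. Let $\alpha$ run through
$$J=\Big[\beta-\frac u{te},\ \beta+\frac{t-u}{te}\Big],$$
which has length $1/e$. The lift $(x,y)$ runs from $(u/b,0)$ to $((u+a)/b,1)$. Since $0<x<1$ throughout, both ends of $J$ are nodes. On this segment $-1<y-x<1$ and $0<x+y<2$. So $\beta$ is the only $t$-point in $J$, and the only $s$-point $\beta'$ in $J$ is given by $x+y=1$.

At $\beta'$ we have $y=(b-u)/s$. Thus $\beta'$ has residue $b-u\equiv-(a+u)$ modulo $s$, and $\eps(\beta')=rc$ by Claim 1. Also $\beta'\ne\beta$, because $2u\ne t$. Equation \eqref{balance} gives $\eps(\beta)+rc=ac$, which proves the claim.

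\medskip
Finally, suppose that $a\ge4$. By \eqref{divide}, $6\mid s$. As $a$ is prime to $s$, it is prime to $6$. Hence $a\ge5$ and $12\mid s$. The number $t=s-2a$ is prime to $3a$.

If $s>5a$, then $u=a$ and $u=3a$ both lie in $(0,t)$, and both are prime to $t$. Neither equals $t/2$, since $t>2$. We have $\gcd(2a,s)=2$ and $\gcd(4a,s)=4$. Claim 2 and (G) give $(a-2)c=(a-4)c$, a contradiction.

So $s\le5a$. By \eqref{divide}, $s\ge60$ if $a=7$, and $s\ge(a-1)(a-2)>5a$ if $a\ge11$. Therefore $a=5$ and $s\in\{12,24\}$. If $s=24$, then $t=14$, and $u=2$ and $u=4$ have the same greatest common divisor with $t$. Here $\gcd(7,24)=1$ and $\gcd(9,24)=3$, so Claim 2 and (G) give $4c=2c$, again a contradiction. Thus $(a,b)=(5,7)$.
\end{proof}

\begin{remark}
Propositions \ref{sawtooth} and \ref{franz} alone cannot give $d=e$. If $d\mid e$, the function $\saw{d\alpha}+\saw{(e-d)\alpha}$ vanishes at all nodes and jumps only at permitted points. If $d\mid2e$, the same is true of $\saw{(e+d)\alpha}+\saw{(e-d)\alpha}$. We know no pair of homeomorphic cones of different degrees that realizes these functions.
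\end{remark}

\subsection{Applications}\label{apps}

Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs, and let $\varphi\colon(\C^n,V(f),0)\to(\C^n,V(g),0)$ be a bi-Lipschitz homeomorphism. We recall the reduction of \cite{S16} and \cite[Proposition 1.6]{FS}. Along some sequence $t\to0^+$, the maps $v\mapsto\varphi(tv)/t$ converge to a bi-Lipschitz homeomorphism $d\varphi$ of $\C^n$. It sends the irreducible components $X_1,\dots,X_k$ of the tangent cone of $V(f)$ onto the components $Y_1,\dots,Y_k$ of the tangent cone of $V(g)$. Moreover, there are positive integers $\kappa_l$ with
\begin{equation}\label{lelong}
m(V(f))=\sum_l\kappa_l\deg X_l,\qquad m(V(g))=\sum_l\kappa_l\deg Y_l .
\end{equation}
If $\varphi$ is subanalytic, then the limit as $t\to0^+$ exists. In that case $d\varphi$ is subanalytic and positively homogeneous, and the map $v\mapsto d\varphi(v)/\|d\varphi(v)\|$ shows that $X_l$ and $Y_l$ have equivalent links.

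\begin{theorem}\label{app1}
In the situation above, suppose that $\varphi$ is subanalytic and that each $X_l$ is defined by a polynomial in $\mathcal S$. Then $m(V(f))=m(V(g))$ in each of the following cases.
\begin{enumerate}[label=\rm(\alph*)]
\item The Lipschitz constants $C_1$ of $\varphi$ and $C_2$ of $\varphi^{-1}$ satisfy $(C_1C_2)^{2n-2}<7/5$.
\item The tangent cone of $V(f)$ is irreducible, and the ratio of the two multiplicities lies strictly between $5/7$ and $7/5$.
\end{enumerate}
\end{theorem}

\begin{proof}
Up to a constant factor depending only on $n$, the degree of a hypersurface cone is its $(2n-2)$-dimensional volume in the unit ball. So $\deg Y_l\le(C_1C_2)^{2n-2}\deg X_l$, and symmetrically. In case (a), all the ratios $\deg Y_l/\deg X_l$ therefore lie strictly between $5/7$ and $7/5$. In case (b), the same follows from \eqref{lelong}. By Theorem \ref{main} these ratios are equal to $1$, and \eqref{lelong} finishes the proof.
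\end{proof}

When $\eps_f$ is known, the exceptional ratios can sometimes be removed.

\begin{theorem}\label{app2}
Let $f$ and $g$ be irreducible homogeneous polynomials whose zero sets have equivalent links. Suppose that $\Theta_f(\alpha)=\kappa\,\big(\saw{p\alpha}+\saw{q\alpha}\big)$, where $\kappa\ne0$ and $p,q\ge2$ are coprime integers. Then $\deg f=\deg g$.
\end{theorem}

\begin{proof}
The hypothesis is symmetric in $f$ and $g$, so suppose that their degrees satisfy $d<e$. We keep the notation of Theorem \ref{main}. We have $\eps(0)=2\kappa$. For $\beta\notin\Z$, we have $\eps(\beta)=\kappa$ if $p\beta$ or $q\beta$ is an integer, and $\eps(\beta)=0$ otherwise. The local monodromy eigenvalues of a hyperplane or a quadric are $\pm1$, and $\max(p,q)\ge3$, so $d\ge3$.

At the node $1/e$, both $\eps$ and $\Theta$ vanish. Hence $e$ divides neither $p$ nor $q$, and $e$ divides $p+q$. It follows that $p$ and $q$ are prime to $e$.

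If $a\ge2$, then \eqref{values} shows that $d+e$ divides $p$ or $q$, and that $a=2$. The first fact gives $\gcd(d,e)=1$, so $d=a=2$, a contradiction.

If $a=1$, then $e=bd$. By Proposition \ref{franz}, each of $p$ and $q$ divides one of the numbers $d(b\pm1)$, and hence one of the numbers $b\pm1$. As $p\ne q$, we get $p+q\le2b+1<3b\le e$. This contradicts $e\mid p+q$.
\end{proof}

\begin{example}
Let $f$ be a general form of bidegree $(p,q)$ on $\C^k\times\C^l$, where $p,q\ge2$ are coprime, $k,l\ge2$, and $k+l$ is even. It defines a smooth ample divisor $Z$ in $B=\PP^{k-1}\times\PP^{l-1}$. Blowing up $\PP(\C^k\times0)$ and $\PP(0\times\C^l)$ gives a log resolution which is a $\PP^1$-bundle over $B$. The total transform consists of two disjoint sections, with multiplicities $q$ and $p$, and of the preimage of $Z$.

So $\chi(F_f)=0$, and $\Theta_f$ is as in Theorem \ref{app2} with $\kappa=\chi(B\setminus Z)$. Since $\dim B$ is even, the Lefschetz hyperplane theorem gives $\kappa=b_{\dim B}(B)+b_{\dim Z}(Z)>0$. The singular set of $V(f)$ has dimension at least $\max(k,l)$. Hence these cones lie outside the scope of \cite{FS} and \cite{S26} as soon as $\max(k,l)\ge3$.
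\end{example}

The last application uses no torsion, so it holds without subanalyticity.

\begin{theorem}\label{app3}
Let $\varphi\colon(\C^n,V(f),0)\to(\C^n,V(g),0)$ be a bi-Lipschitz homeomorphism of reduced hypersurface germs. Suppose that each component $X_l$ of the tangent cone of $V(f)$ is defined by a polynomial $f_l\in\mathcal S$, and that every $\beta$ with $\eps_{f_l}(\beta)\ne0$ has order less than $\frac13\deg f_l$ in $\R/\Z$. Then $m(V(f))=m(V(g))$.
\end{theorem}

\begin{proof}
By \eqref{lelong}, it suffices to compare $\deg X_l$ and $\deg Y_l$. Suppose that they differ, and call them $d<e$ in increasing order. By Proposition \ref{invariance}, the two cones have the same $\eps$, $I$ and $\Theta$, and the numbers $I$ and $\eps(0)$ are not both zero.

By hypothesis, $\eps$ vanishes on $(0,3/e]$, so $\Theta(\alpha)=I\alpha-\eps(0)/2$ on that interval. The point $1/e$ is a node, and so is at least one of $2/e$ and $3/e$. By Propositions \ref{invariance}(c) and \ref{sawtooth}, $\Theta$ vanishes at these two nodes. Hence $I=\eps(0)=0$, a contradiction.
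\end{proof}

\end{document}
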